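# The Identity and Group Problems for virtually solvable matrix groups are in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic polynomial-time algorithm for the Identity Problem and the Group Problem for matrices over a number field that generate a virtually solvable group. The dimension and the field are part of the input. Polynomial-time algorithms were previously known for certain classes of nilpotent groups, such as Heisenberg groups. In the virtually solvable case only decidability was known. Our algorithm also handles products constrained by a finite directed graph. As a consequence, the Identity Problem for a linear algebraic group is in P if its identity component is solvable, and is NP-hard otherwise.

## 1. Introduction

Let $A_1,\dots,A_m$ be invertible matrices. The *Identity Problem* asks whether some nonempty product of them is the identity matrix. The *Group Problem* asks whether the semigroup they generate is a group. Both problems are undecidable in $\mathrm{SL}(4,\mathbb Z)$ [BP]. The Identity Problem is NP-complete in $\mathrm{SL}(2,\mathbb Z)$ [BHP].

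### Previous results

- Bell, Niskanen, Potapov and Semukhin [BNPS] solve both problems in polynomial time for the Heisenberg groups $\mathrm H(n,\mathbb Q(\mathrm i))$.
- For commuting matrices, polynomial time follows from Babai, Beals, Cai, Ivanyos and Luks [BBCIL].
- Dong [D1] obtains polynomial time for unitriangular groups of nilpotency class at most ten.
- Shafrir [Sha] and, independently, Bodart, Ciobanu and Metcalfe [BCM] prove decidability for all finitely generated nilpotent groups. They obtain polynomial time for each fixed group, and Shafrir notes that fixing the class suffices.
- Bodart and Dong [BD] prove decidability for all virtually solvable matrix groups over the algebraic numbers, building on Dong's work on metabelian groups [D2].

The algorithm of [BD] does not run in polynomial time. It tries all subsets of the generators, and it builds an automaton on the cosets of a triangularizable subgroup whose index may be exponential. It then solves positivity problems for modules over Laurent polynomial rings. An efficient algorithm is asked for in [BCM] already in the case of SOL.

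### New results

A number field is given as $K=\mathbb Q[X]/(f)$ by the list of coefficients of $f$. Its elements are given by their coordinates in the power basis, and rational numbers are written in binary. Running time means bit complexity.

Consider a finite directed graph, with loops and parallel edges allowed, whose edges are labelled by matrices. Call an edge *null* if it lies on a closed walk whose product of labels is the identity.

**Theorem 1.** *There is a deterministic polynomial-time algorithm for the following problem. The input is a number field $K$ and a finite directed graph with labels in $\mathrm{GL}(n,K)$ that generate a virtually solvable group. The output is the set of null edges.*

No parameter is fixed. The hypothesis can itself be tested in polynomial time [Bea]. By the Tits alternative, it says that the group has no nonabelian free subgroup.

Take a graph with one vertex and loops labelled $A_1,\dots,A_m$. The loop $A_i$ is null exactly when $A_i^{-1}$ lies in the semigroup. The semigroup contains the identity exactly when some loop is null, and it is a group exactly when all loops are null.

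**Corollary 2.** *The Identity Problem and the Group Problem are in P for matrices over a number field that generate a virtually solvable group, uniformly in the field and the dimension.*

This covers all groups of triangular matrices over number fields. It also covers every fixed virtually polycyclic group, with elements given as words, since such a group embeds in some $\mathrm{GL}(n,\mathbb Z)$ [Seg]. Among algebraic groups the result is best possible unless P = NP.

**Corollary 3.** *Let $\mathbf G\le \mathrm{GL}_n$ be a linear algebraic group over $\overline{\mathbb Q}$. Consider the Identity Problem for elements of $\mathbf G$ with entries in a number field given in the input. It is in P if the identity component $\mathbf G^\circ$ is solvable, and it is NP-hard otherwise.*

One also cannot replace the identity by an arbitrary target matrix, because semigroup membership is undecidable already in nilpotency class two [Rom].

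The algorithm rests on the following structure theorem. Throughout, "$M$ generates $G$" means that it generates $G$ as a group.

**Theorem 4.** *Let $G\le\mathrm{GL}(n,\mathbb Q)$ be finitely generated and virtually solvable, and let $M$ be a submonoid that generates $G$. Then $M\ne G$ if and only if some subgroup $H\le G$ of index at most $n^2$ acts on $\mathbb R$ by increasing affine maps so that*

1. *some element of $H$ acts as a nontrivial translation, and*
2. *$(M\cap H)\cdot\xi$ is bounded below for some $\xi\in\mathbb R$.*

For nilpotent groups, actions by translations suffice [Sha, BCM]. In general they do not. For example, the maps $x\mapsto 2x$ and $x\mapsto x/2+1$ generate a semigroup without the identity, because every word containing the second map moves $0$ to the right. Yet no nonzero homomorphism from their group to $\mathbb R$ is nonnegative on both maps.

We show that the actions needed in Theorem 4 lie in polynomially many vector spaces, and that these spaces can be computed in polynomial time. Each space is then searched by linear programming. The computation uses no presentation of $G$, and it does not enumerate the cosets of a triangularizable subgroup.

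**Related ideas.** Theorem 4 is a discrete counterpart of Lawson's description of maximal subsemigroups of solvable Lie groups [Law]. See also [RS] for lattices in solvable Lie groups, and [BCM] for certain subgroups of $\mathrm{Aff}_+(\mathbb Q)$. Passing to the abelianization of the unipotent subgroup is a key idea of [BD]. The repeated deletion of edges by linear programming follows Kosaraju and Sullivan [KS], who treat labels in $\mathbb Z^d$. The same scheme is used for generators in [D1, Sha].

## 2. Tools

From now on, "compute" means "compute in deterministic polynomial time". We write $1$ for the identity of any group, $\mathrm{Ad}(g)$ for conjugation by $g$, and $V_{\mathbb C}$ for $V\otimes_{\mathbb Q}\mathbb C$.

### Algorithms

We freely use linear algebra over number fields, root isolation and comparison of algebraic numbers. We also use the following.

**(A1) Invariant subspaces.** Given rational matrices and vectors, one can compute the smallest subspace that contains the vectors and is invariant under the matrices. Repeatedly apply the matrices to the vectors found so far, and keep the results that are linearly independent of the earlier ones. Each vector kept is the image of an input vector under a word of length less than the dimension, so it has polynomial size.

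In particular, one can compute the algebra spanned by a finitely generated matrix group, with a basis consisting of short words. One can also compute the ideal, or the Lie algebra, generated by given elements.

**(A2) Commutative algebras** [LS, Theorems 1.6 and 1.9–1.11], building on [FR, Ge, BBCIL]. Given a finite-dimensional commutative $\mathbb Q$-algebra, one can compute its primitive idempotents, its residue fields with the quotient maps, and, if it is reduced, a primitive element. Given units $z_1,\dots,z_m$, one can compute generators of the lattice $\{a\in\mathbb Z^m:\prod z_i^{a_i}=1\}$.

**(A3) Finiteness** [BBR]. One can decide in deterministic polynomial time whether given invertible rational matrices generate a finite group.

**(A4) Linear programming** [AB, Bel]. Feasibility of a system of linear inequalities with coefficients in a real number field can be decided in time polynomial in the bit size of the system and the degree of the field.

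### Algebraic groups

We identify algebraic groups with their complex points. Reductive groups may be disconnected. We use the following standard facts in characteristic zero [Bor, Mos, Seg].

**(G1)** The Zariski closure of a completely reducible matrix group is reductive. Representations of a reductive group are completely reducible, and this holds over $\mathbb Q$ when the group and the representation are defined over $\mathbb Q$. Every linear algebraic group is the semidirect product of its unipotent radical and a reductive subgroup (Mostow).

**(G2)** A connected solvable reductive group is a torus. If $\Gamma$ is Zariski dense in a connected group with Lie algebra $\mathfrak g$, then the Zariski closure of $[\Gamma,\Gamma]$ has Lie algebra $[\mathfrak g,\mathfrak g]$.

**(G3)** (Mal'cev) Let $N$ be a group of rational unitriangular matrices, and let $\mathfrak n=\operatorname{span}_{\mathbb Q}\log N$. Then $\mathfrak n$ is a Lie algebra and $\exp\mathfrak n_{\mathbb C}$ is the Zariski closure of $N$. The homomorphisms $N\to\mathbb R$ are exactly the maps $\lambda\circ\log$, where $\lambda:\mathfrak n\to\mathbb R$ is $\mathbb Q$-linear and vanishes on $[\mathfrak n,\mathfrak n]$.

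Fact (G3) is usually stated for finitely generated $N$. The general case follows because $N$ is a directed union of finitely generated subgroups with the same $\mathfrak n$.

## 3. Computing a Levi decomposition

For a block upper triangular matrix $g$, let $\bar g$ be its block diagonal part.

**Proposition 5.** *Let $S\subset\mathrm{GL}(n,\mathbb Q)$ be finite, let $G$ be the group it generates, and let $\mathbf G$ be the Zariski closure of $G$. One can compute a basis of $\mathbb Q^n$ and a block structure in which*

1. *$G$ is block upper triangular and $\bar G=\{\bar g:g\in G\}$ is completely reducible;*
2. *$\bar g\in\mathbf G$ for all $g\in G$.*

*Proof.* **The blocks.** Let $R$ be the algebra spanned by $G$. Its radical is
$$J=\{a\in R:\operatorname{tr}(ab)=0\text{ for all }b\in R\}.$$
Compute the flag of subspaces $J^k\mathbb Q^n$. Each has a basis consisting of products of $k\le n$ basis elements of $J$ with a standard vector, so sizes stay polynomial. The successive quotients are $R/J$-modules and hence are semisimple. A basis adapted to the flag therefore gives property 1.

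Let $\mathbf L$ be the Zariski closure of $\bar G$. It is reductive. The map $g\mapsto\bar g$ sends $\mathbf G$ onto $\mathbf L$, and its kernel $\mathbf U$ is the unipotent radical of $\mathbf G$.

Let $\nu(i)$ be the number of the block containing the index $i$. Let $\mathfrak j_k$ be the space of complex matrices supported on the positions $(i,j)$ with $\nu(j)-\nu(i)\ge k$. Thus $\mathfrak j_k\mathfrak j_l\subseteq\mathfrak j_{k+l}$ and $\mathfrak j_n=0$.

Call $z\in1+\mathfrak j_1$ *good* if $z\mathbf Lz^{-1}\subseteq\mathbf G$. It suffices to compute a rational good matrix $z$. Replacing $G$ by $z^{-1}Gz$ then gives property 2 and does not change block diagonal parts.

Good matrices exist. Write $\mathbf G=\mathbf U\rtimes\mathbf L'$ by (G1). Each member of the flag has an $\mathbf L'$-invariant complement in the next larger one. Choose $z\in1+\mathfrak j_1$ carrying the coordinate blocks to these complements. Then $z^{-1}lz=\bar l$ for all $l\in\mathbf L'$, so $z\mathbf Lz^{-1}=\mathbf L'$.

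**An averaging iteration.** The action of $\bar G$ on $M_n(\mathbb Q)$ by conjugation is completely reducible. Let $\Pi$ be the projection onto the fixed matrices along $\sum_{s\in S}(\mathrm{Ad}(\bar s)-1)M_n(\mathbb Q)$. This is an isotypic projection, so it lies in the algebra spanned by $\mathrm{Ad}(\bar G)$. By (A1) we can compute elements $g_i\in G$ and numbers $\alpha_i\in\mathbb Q$ with
$$\Pi=\sum_i\alpha_i\,\mathrm{Ad}(\bar g_i).$$
Evaluating at the identity gives $\sum_i\alpha_i=1$. For $x\in1+\mathfrak j_1$ define
$$\Phi(x)=x\exp\Big(\sum_i\alpha_i\log\big(x^{-1}g_i\,x\,\bar g_i^{-1}\big)\Big).$$
The arguments of the logarithms lie in $1+\mathfrak j_1$, so all series are finite.

*Claim. Let $k\ge1$. If $x$ is congruent to a good matrix modulo $\mathfrak j_k$, then $\Phi(x)$ is congruent to a good matrix modulo $\mathfrak j_{k+1}$.*

Write $x=z(1+Y)$ with $z$ good and $Y\in\mathfrak j_k$. Put $u_i=z^{-1}g_iz\bar g_i^{-1}$. The matrix $zu_iz^{-1}=g_i(z\bar g_iz^{-1})^{-1}$ belongs to $\mathbf G$ and has block diagonal part $1$, so it belongs to $\mathbf U$. Hence $X=\sum_i\alpha_i\log u_i$ satisfies
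$$v:=z\exp(X)z^{-1}\in\mathbf U.$$

Work modulo $\mathfrak j_{k+1}$, where products of $\mathfrak j_1$ with $\mathfrak j_k$ vanish. We have
$$x^{-1}g_ix\bar g_i^{-1}=(1+Y)^{-1}u_i\,(1+\mathrm{Ad}(\bar g_i)Y)\equiv u_i+\mathrm{Ad}(\bar g_i)Y-Y.$$
The logarithm of this matrix is congruent to $\log u_i+\mathrm{Ad}(\bar g_i)Y-Y$. Therefore
$$\Phi(x)\equiv z(1+Y)\big(\exp X+\Pi Y-Y\big)\equiv z\exp(X)(1+\Pi Y)=v\,z\,(1+\Pi Y).$$
The last matrix is good, because $v\in\mathbf U$ and $1+\Pi Y$ commutes with $\mathbf L$. This proves the claim.

The matrix $1$ is congruent to every good matrix modulo $\mathfrak j_1$. So $\Phi^{n-1}(1)$ is good, and it is rational.

**Bit sizes.** Call a rational $Y\in\mathfrak j_1$ *$(q,B)$-bounded* if
$$q^{d}Y_{ij}\in\mathbb Z\quad\text{and}\quad|Y_{ij}|\le B^{d}\qquad\text{whenever }d=\nu(j)-\nu(i)\ge1.$$
Suppose $Y$ and $Y'$ are $(q,B)$-bounded. Then:

- $Y+Y'$ is $(q,2B)$-bounded;
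- $YY'$ is $(q,nB)$-bounded;
- $aYa'$ is $(r^2q,\,n^2C^2B)$-bounded, if $a,a'$ are block diagonal with common denominator $r$ and entries of absolute value at most $C$, where $C\ge1$.

Write $x^{-1}g_ix\bar g_i^{-1}=x^{-1}(g_i\bar g_i^{-1})(\bar g_ix\bar g_i^{-1})$, and expand inverses, logarithms and exponentials as finite series. Then $\Phi^{n-1}(1)-1$ is obtained from the matrices $g_i\bar g_i^{-1}-1$ by polynomially many operations of the three kinds above. The matrices $a,a'$ used are the $\bar g_i^{\pm1}$ and scalars of polynomial size.

Each operation multiplies the current values of $q$ and $B$ by at most $2^p$, where $p$ is a fixed polynomial in the input size. So all intermediate matrices have polynomial size. ∎

## 4. A short list of affine actions

Let $G\le\mathrm{GL}(n,\mathbb Q)$ be virtually solvable and generated by a finite set $S$. Use the basis of Proposition 5. Then $\mathbf G=\mathbf U\rtimes\mathbf L$, and $u(g):=g\bar g^{-1}$ lies in $\mathbf U$ for every $g\in G$.

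### The module $W$

Let $\mathfrak u$ be the rational Lie algebra of $\mathbf U$. It equals the smallest $\mathrm{Ad}(\bar G)$-invariant Lie algebra $\mathfrak u'$ containing $\log u(s)$ for all $s\in S$. Indeed $\mathfrak u'\subseteq\mathfrak u$, and $\exp(\mathfrak u'_{\mathbb C})\mathbf L$ is an algebraic group containing $S$. So $\mathfrak u$ can be computed by (A1). Define
$$W=\mathfrak u/[\mathfrak u,\mathfrak u],\qquad \rho(g)=\text{the action of }\mathrm{Ad}(\bar g)\text{ on }W,\qquad b(g)=\log u(g)+[\mathfrak u,\mathfrak u].$$
Since $u(gh)=u(g)\cdot\bar g\,u(h)\,\bar g^{-1}$, the Baker–Campbell–Hausdorff formula gives
$$b(gh)=b(g)+\rho(g)b(h).\tag{1}$$

The following objects are used in the proofs but are never computed. The group $\mathbf T=\mathbf L^\circ$ is a torus by (G2), and $\mathbf G^\circ=\mathbf U\mathbf T$. Put
$$G_0=G\cap\mathbf G^\circ,\qquad N=G\cap\mathbf U,$$
$$\mathfrak n=\operatorname{span}_{\mathbb Q}\log N,\qquad\mathfrak d=\operatorname{span}_{\mathbb Q}\log[G_0,G_0].$$
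The subgroup $G_0$ is normal of finite index in $G$ and is Zariski dense in $\mathbf G^\circ$. The subgroup $N$ is normal in $G$, and $G_0/N$ is abelian.

Write $\mathfrak u=\mathfrak u_0\oplus\mathfrak u_1$, where $\mathfrak u_0$ is the subalgebra fixed by $\mathbf T$ and $(\mathfrak u_1)_{\mathbb C}$ is the sum of the nontrivial weight spaces of $\mathbf T$. Both summands are $\mathrm{Ad}(\bar G)$-invariant.

By (G2) and (G3), $\mathfrak d_{\mathbb C}$ is the derived algebra of $\operatorname{Lie}\mathbf G^\circ$. Also $[\operatorname{Lie}\mathbf T,\mathfrak u_{\mathbb C}]=(\mathfrak u_1)_{\mathbb C}$. Hence
$$[\mathfrak u,\mathfrak u]+\mathfrak u_1\subseteq\mathfrak d\subseteq\mathfrak n\subseteq\mathfrak u.\tag{2}$$

Let $\Omega$ be the set of weights of $\mathbf T$ on $W_{\mathbb C}$, with weight spaces $W_\omega$. The group $G$ permutes $\Omega$ by $(g\omega)(t)=\omega(\bar g^{-1}t\bar g)$, and $\rho(g)W_\omega=W_{g\omega}$. We have $|\Omega|\le\dim W\le n^2$.

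### The list

Let $H\le G$, and let $\chi:H\to\mathbb R_{>0}$ be a homomorphism. A *$\chi$-cocycle* is a map $c:H\to\mathbb R$ with $c(gh)=c(g)+\chi(g)c(h)$. It defines an action of $H$ on $\mathbb R$ by the increasing affine maps
$$h\cdot r=\chi(h)r+c(h).$$

We define a list $\mathcal F$ of triples $(H,\chi,\mathcal C)$, in which $\mathcal C$ is a real vector space of $\chi$-cocycles on $H$.

- **Type I.** The triple $(G,1,\operatorname{Hom}(G,\mathbb R))$.
- **Type II.** Let $H$ be the stabilizer of some $\omega\in\Omega$. Let $\chi:H\to\mathbb R_{>0}$ be a homomorphism for which
$$\Lambda=\{\lambda\in\operatorname{Hom}_{\mathbb Q}(W,\mathbb R):\lambda\circ\rho(h)=\chi(h)\lambda\text{ for all }h\in H\}$$
is nonzero. Take $\mathcal C=\{\lambda\circ b|_H:\lambda\in\Lambda\}$. These maps are $\chi$-cocycles by (1).

**Proposition 6.** *The list $\mathcal F$ has polynomially many members. For all of them one can compute the following data:*

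- *representatives $\tau_1,\dots,\tau_k$ of the right cosets of $H$, where $k\le n^2$;*
- *for each $i$ and each $s\in S$, the index $j$ and the element $h_{i,s}\in H$ with $\tau_is=h_{i,s}\tau_j$;*
- *the numbers $\chi(h_{i,s})$ and $c_l(h_{i,s})$ for a spanning set $c_1,\dots,c_r$ of $\mathcal C$, as elements of one real number field of polynomial degree. The field may depend on the triple.*

*Proof.* **Step 1: homomorphisms to $\mathbb R$.** The algebra spanned by $\bar G$ is semisimple, so its centre $Z$ is a product of number fields $K_j$. Correspondingly $\mathbb Q^n=\bigoplus_j V_j$, where $V_j$ is a nonzero $K_j$-vector space on which $\bar G$ acts $K_j$-linearly. Define
$$\delta(g)=\big(\det\nolimits_{K_j}(\bar g|_{V_j})\big)_j\in Z^\times.$$
Let $\beta(g)$ be the image of $b(g)$ in the space of coinvariants $W/\sum_{s\in S}(\rho(s)-1)W$. Both $\delta$ and $\beta$ are homomorphisms to abelian groups, and their values on $S$ can be computed.

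We claim that every homomorphism $\varphi:G\to\mathbb R$ vanishes on $\ker\delta\cap\ker\beta$.

By (G3), $\varphi|_N=\ell\circ\log$ for a $\mathbb Q$-linear map $\ell:\mathfrak n\to\mathbb R$. This map is $\mathrm{Ad}(G)$-invariant and vanishes on $\mathfrak d$. By (2) it descends to the submodule $\mathfrak n/[\mathfrak u,\mathfrak u]$ of $W$. Note that $\mathrm{Ad}(g)$ acts on $W$ as $\rho(g)$, since $\mathbf U$ acts trivially there.

The module $W$ is completely reducible by (G1). Extend $\ell$ by zero on an invariant complement. Then $\ell\circ b$ is a homomorphism that factors through $\beta$ and agrees with $\varphi$ on $N$. So $\psi=\varphi-\ell\circ b$ is a homomorphism on $G/N\cong\bar G$. It remains to show that $\delta(g)=1$ implies $\psi(\bar g)=0$.

Let $m=[G:G_0]$, so that $\bar g^{m}\in\mathbf T$. Put
$$z=\prod_{t\in G/G_0}\bar t\,\bar g^{m}\,\bar t^{-1}.$$
The factors lie in the abelian group $\mathbf T$ and do not depend on the coset representatives. Conjugation by $\bar G$ permutes them. So $z$ is central in $\bar G$, and $z=(z_j)_j\in Z$. If $\delta(g)=1$, taking determinants gives $z_j^{\dim_{K_j}V_j}=1$ for all $j$. Thus $z$ has finite order, and $0=\psi(z)=m^2\psi(\bar g)$. This proves the claim.

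It follows that $\{(\varphi(s))_{s\in S}:\varphi\in\operatorname{Hom}(G,\mathbb R)\}$ is the orthogonal complement in $\mathbb R^S$ of
$$\Big\{a\in\mathbb Z^S:\ \prod_s\delta(s)^{a_s}=1,\ \ \sum_sa_s\beta(s)=0\Big\}.$$
By (A2) and linear algebra we can compute a rational basis of this complement. This handles type I, with $k=1$ and $\tau_1=1$. If $W=0$ there are no other triples, so assume $W\ne0$.

**Step 2: the action on $\Omega$.** Let $G$ act on $\operatorname{End}_{\mathbb Q}(W)$ by conjugation through $\rho$. This module is completely reducible. Let $\mathcal B$ be the subalgebra of elements commuting with $\mathbf T$. It is a submodule.

If a simple submodule lies in $\mathcal B$, then $G$ acts on it through the finite group $G/G_0$. Otherwise the connected group $\mathbf T$ acts on it nontrivially, and the image of $G$ is infinite by Zariski density. So $\mathcal B$ is the sum of the isotypic components on which $G$ acts through a finite group.

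The isotypic components are the images of the primitive central idempotents of the algebra spanned by this action. We compute them by (A1) and (A2), and test each by (A3). This gives $\mathcal B$.

We have $\mathcal B_{\mathbb C}=\bigoplus_\omega\operatorname{End}(W_\omega)$. So the centre $E$ of $\mathcal B$ satisfies $E_{\mathbb C}\cong\mathbb C^\Omega$. Compute $\theta$ with $E=\mathbb Q[\theta]$. It acts on $W_\omega$ by a scalar $\theta_\omega$, and $\omega\mapsto\theta_\omega$ is a bijection from $\Omega$ to the roots of the minimal polynomial of $\theta$.

For $s\in S$, compute $q_s\in\mathbb Q[X]$ with $\rho(s)^{-1}\theta\rho(s)=q_s(\theta)$. Then $\theta_{s\omega}=q_s(\theta_\omega)$. Root isolation now gives the permutation of $\Omega$ induced by $s$. No splitting field is constructed.

For each stabilizer $H$, breadth-first search in the orbit gives the $\tau_i$ and the $h_{i,s}$ as words of length $O(n^2)$. The elements $h_{i,s}$ generate $H$ by Schreier's lemma.

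**Step 3: the characters.** Let $A$ be the algebra spanned by $\rho(H)$. If $\Lambda\ne0$, then $\rho(h)\mapsto\chi(h)$ extends to an algebra homomorphism $A\to\mathbb R$.

Compute the quotient of $A$ by the ideal generated by all $xy-yx$. Compute its residue fields by (A2), and list their real embeddings. This lists all algebra homomorphisms $A\to\mathbb R$. There are at most $\dim A\le n^4$ of them, and the image of each is a real number field of degree at most $n^4$.

Keep those that are positive on all $\rho(h_{i,s})$. For each, the space $\Lambda$ is defined by linear equations over the image field. Compute a basis, and discard the character if $\Lambda=0$. Finally, evaluate the basis on the rational vectors $b(h_{i,s})$. ∎

## 5. The list detects every proper submonoid

We use the following result of Bodart, Ciobanu and Metcalfe [BCM, Section 4]. An equivalent statement is due to Shafrir [Sha, Theorem 2].

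**Fact 7.** *Let $P$ be a submonoid of a finitely generated nilpotent group $\Gamma$. If every nonzero homomorphism $\Gamma\to\mathbb R$ takes a negative value on $P$, then $P$ is a group.*

For a normal subgroup $N$ of a group $\Gamma$, let $\Gamma$ act on $\operatorname{Hom}(N,\mathbb R)$ on the right by $\lambda^g(x)=\lambda(gxg^{-1})$. The subgroup $N$ acts trivially.

A convex cone $D$ is *pointed* if $D\cap-D=\{0\}$. In a pointed cone, a nonempty sum of nonzero elements is nonzero.

**Lemma 8.** *Let $M\ne\Gamma$ be a submonoid that generates a group $\Gamma$. Let $N$ be a normal subgroup with $MN=\Gamma$, isomorphic to a group of rational unitriangular matrices. Put $P=M\cap N$. Then*
$$D=\{\lambda\in\operatorname{Hom}(N,\mathbb R):\lambda\ge0\text{ on }P\}$$
*is a $\Gamma$-invariant, pointed, nonzero, closed convex cone in a finite-dimensional space.*

*Proof.* The space is finite-dimensional by (G3), and $D$ is clearly a closed convex cone. Since $MN=\Gamma$, for each $x\in M$ there is $x'\in M$ with $xx'\in P$.

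*Invariance.* Let $\lambda\in D$, $x\in M$ and $p\in P$. For all $k\ge0$, the element $xp^kx'=(xpx^{-1})^k\,xx'$ lies in $P$. So
$$k\,\lambda^x(p)+\lambda(xx')\ge0\qquad\text{for all }k\ge0.$$
Hence $\lambda^x(p)\ge0$. Thus $D$ is preserved by $M$, and therefore by $MN=\Gamma$.

*Pointedness.* Let $N_0$ be the common kernel of the elements of $D\cap-D$. It contains $P$, and it is normal in $\Gamma$ by invariance. The image of $M$ in $\Gamma/N_0$ is a group, because $xx'\in N_0$. It generates $\Gamma/N_0$, so $MN_0=\Gamma$. Intersecting with $N$ gives $N=PN_0=N_0$. Thus $D\cap-D=\{0\}$.

*Nontriviality.* Suppose $D=\{0\}$, and let $\mathfrak n=\operatorname{span}_{\mathbb Q}\log N$. The image of $\log P$ in $(\mathfrak n/[\mathfrak n,\mathfrak n])\otimes\mathbb R$ lies in no closed linear half-space, so it generates the whole space as a convex cone. Some finite subset $P_0\subseteq P$ already does so.

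Let $p\in P$, and let $N_1$ be the group generated by $P_0\cup\{p\}$. Its Lie algebra maps onto $\mathfrak n/[\mathfrak n,\mathfrak n]$, so it equals $\mathfrak n$ by nilpotency. By (G3), every nonzero homomorphism $N_1\to\mathbb R$ takes a negative value on $P_0$. Fact 7, applied to $P\cap N_1$, gives $p^{-1}\in P$.

So $P$ is a group. Then $x^{-1}=x'(xx')^{-1}\in M$ for all $x\in M$, and $M=\Gamma$. This is a contradiction. ∎

**Lemma 9.** *Let $M\ne\Gamma$ be a submonoid that generates a finitely generated virtually nilpotent group $\Gamma$. Then some nonzero homomorphism $\Gamma\to\mathbb R$ is nonnegative on $M$.*

*Proof.* Choose a torsion-free nilpotent normal subgroup $N$ of finite index $m$. It is finitely generated, so it embeds in a group of integer unitriangular matrices [Seg]. We have $MN=\Gamma$, because a submonoid of a finite group is a subgroup.

Take a nonzero element of the cone $D$ of Lemma 8 and sum its translates over $\Gamma/N$. This gives a nonzero $\Gamma$-invariant $\lambda\in D$. Compose $\lambda/m$ with the transfer $\Gamma\to N/[N,N]$. The result is a homomorphism $\varphi:\Gamma\to\mathbb R$, and it extends $\lambda$ because $\lambda$ is invariant. For $x\in M$ we have $x^m\in M\cap N$, so $\varphi(x)=\lambda(x^m)/m\ge0$. ∎

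We now return to the notation of Section 4.

**Proposition 10.** *Let $M\ne G$ be a submonoid that generates $G$. Then there are $(H,\chi,\mathcal C)\in\mathcal F$ and $c\in\mathcal C$ whose affine action has properties 1 and 2 of Theorem 4.*

*Proof.* If some nonzero homomorphism $G\to\mathbb R$ is nonnegative on $M$, use it with the triple of type I. Assume there is none. By Lemma 9,
$$M\text{ maps onto every virtually nilpotent quotient of }G.\tag{3}$$
In particular $MN=G$. Let $P=M\cap N$, and let $D$ be the cone of Lemma 8.

**Step 1: an eigenvector of $G_0$ in $D$.** The group $G_0$ acts on $\operatorname{Hom}(N,\mathbb R)$ through the abelian group $G_0/N$. Choose a $G_0$-invariant subspace $Y$ of least dimension with $Y\cap D\ne\{0\}$.

An invertible linear map that preserves a nonzero pointed closed convex cone has an eigenvector in the cone, with positive eigenvalue. This is Brouwer's fixed point theorem applied to a compact cross-section. So each $g\in G_0$ has an eigenvector in $Y\cap D$. The corresponding eigenspace in $Y$ is $G_0$-invariant by commutativity, so it equals $Y$.

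Thus there are a nonzero $\lambda\in D$ and a homomorphism $\chi:G_0\to\mathbb R_{>0}$ with $\lambda^g=\chi(g)\lambda$ for all $g\in G_0$.

**Step 2: $\chi$ is nontrivial.** Suppose $\chi=1$. Then $\mu=\sum_{g\in G/G_0}\lambda^g$ is a nonzero $G$-invariant element of $D$. Its kernel is normal in $G$, and $N/\ker\mu$ is central in $G/\ker\mu$. So $G_0/\ker\mu$ is nilpotent of class at most two.

By (3), $M$ maps onto $G/\ker\mu$. Hence $\mu(P)=\mu(N)$, and this set contains negative numbers. This contradicts $\mu\in D$.

**Step 3: an eigenvector of the stabilizer.** Let
$$H=\{g\in G:\chi(ghg^{-1})=\chi(h)\text{ for all }h\in G_0\}.$$
This group contains $G_0$ and preserves the $\chi$-eigenspace $Y_\chi$ of $G_0$ in $\operatorname{Hom}(N,\mathbb R)$. Extend $\chi$ to $H$ by
$$\chi(h)=|\det(h|_{Y_\chi})|^{1/\dim Y_\chi}.$$
The vector $\chi(h)^{-1}\lambda^h$ depends only on the coset of $h$ modulo $G_0$. Replace $\lambda$ by the sum of these vectors over $H/G_0$. Then
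$$0\ne\lambda\in D,\qquad\lambda^h=\chi(h)\lambda\quad\text{for all }h\in H.$$

**Step 4: $\lambda$ comes from $W$.** By (G3), regard $\lambda$ as a linear form on $\mathfrak n$, and hence on $\mathfrak n_{\mathbb C}$. By Zariski density, $\mathfrak n_{\mathbb C}$ is $\mathbf G$-invariant and the line $\mathbb C\lambda$ is $\mathbf G^\circ$-invariant. So $\chi|_{G_0}$ extends to an algebraic character $\omega$ of $\mathbf G^\circ$.

This character is trivial on the unipotent group $\mathbf U$. By Step 2 it is therefore nontrivial on $\mathbf T$. These two facts give, respectively,
$$\lambda([\mathfrak u,\mathfrak n])=0\qquad\text{and}\qquad\lambda(\mathfrak n\cap\mathfrak u_0)=0.$$

By (2), $\mathfrak n=(\mathfrak n\cap\mathfrak u_0)\oplus\mathfrak u_1$. So we can extend $\lambda$ to $\mathfrak u$ by setting it to zero on $\mathfrak u_0$. The extension vanishes on
$$[\mathfrak u,\mathfrak u]=[\mathfrak u_0,\mathfrak u_0]+[\mathfrak u,\mathfrak u_1],$$
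so it is a nonzero linear form on $W$.

Let $h\in H$. The identity $\lambda\circ\mathrm{Ad}(\bar h)=\chi(h)\lambda$ holds on $\mathfrak n$, because $\bar h=u(h)^{-1}h$ and $\mathbf U$ fixes $\lambda|_{\mathfrak n}$. It holds on $\mathfrak u_0$ because both sides vanish there. Hence $\lambda\circ\rho(h)=\chi(h)\lambda$.

By Zariski density, $\mathbf T$ acts on this nonzero form through $\omega$. So $\omega|_{\mathbf T}\in\Omega$. Again by density, its stabilizer in $G$ is exactly $H$. Thus $c=\lambda\circ b|_H$ belongs to a triple of type II.

In the resulting action, each $x\in N$ acts as translation by $\lambda(\log x)$. Some such translation is nontrivial, which is property 1. The elements of $P$ act as nonnegative translations.

**Step 5: an orbit that is bounded below.** Since $MN=G$ and $\chi$ is nontrivial on $G_0/N$, there is $a\in M\cap G_0$ with $t:=\chi(a)<1$. Choose $a'\in M$ with $aa'\in N$, so that $\chi(a')=t^{-1}$. Let $\xi$ and $\xi'$ be the fixed points of $a$ and $a'$ on $\mathbb R$.

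Let $h\in M\cap G_0$, and choose $y\in M$ with $yh\in N$. Since $G_0/N$ is abelian, $p_j=a^j\,y\,(a')^j\,h$ lies in $P$ for every $j\ge0$. Apply its factors to $\xi$ from right to left:
$$(a')^jh\cdot\xi=\xi'+t^{-j}(h\cdot\xi-\xi'),$$
$$y(a')^jh\cdot\xi=y\cdot\xi'+\chi(y)\,t^{-j}(h\cdot\xi-\xi'),$$
$$p_j\cdot\xi=\xi+t^j(y\cdot\xi'-\xi)+\chi(y)(h\cdot\xi-\xi').$$
We know that $p_j\cdot\xi\ge\xi$. Letting $j\to\infty$ gives $h\cdot\xi\ge\xi'$.

Finally, choose $m_1,\dots,m_r\in M\cap H$ representing the cosets of $G_0$ in $H$. For $h\in M\cap H$, some $m_ih$ lies in $M\cap G_0$. Therefore $h\cdot\xi\ge\min_i\,m_i^{-1}\cdot\xi'$. This is property 2. ∎

**Proof of Theorem 4.** Proposition 10 gives one direction, since every subgroup in $\mathcal F$ has index at most $n^2$. Conversely, if some element of $H$ acts as a nontrivial translation, then no $H$-orbit is bounded below. Property 2 then forces $M\cap H\ne H$. ∎

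## 6. The algorithm

**Proposition 11.** *Given a strongly connected graph with labels in $\mathrm{GL}(n,\mathbb Q)$ that generate a virtually solvable group, one can in polynomial time either find an edge that is not null or conclude correctly that all edges are null.*

*Proof.* **Normalization.** Let $V$ be the vertex set, and fix $o\in V$. For each vertex $v$, choose a shortest path from $o$ to $v$ and let $t_v$ be its product, with $t_o=1$. Replace the label $A_e$ of each edge $e:u\to v$ by
$$g_e=t_uA_et_v^{-1}.$$
This conjugates the product of every closed walk, so the null edges do not change. Every vertex can now be reached from $o$ by a walk with product $1$.

Let $G$ be the virtually solvable group generated by the $g_e$. Let $M$ be the monoid of products of closed walks at $o$, including the empty walk. Then $M$ generates $G$. Indeed, let $e:u\to v$ be an edge and let $r$ be the product of a walk from $v$ to $o$. Both $r$ and $g_er$ lie in $M$.

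If $M=G$, then every edge is null. To see this, take a closed walk at $o$ through the edge, and append a closed walk with the inverse product.

**The linear programs.** Apply Propositions 5 and 6 to the generators $g_e$. Fix $(H,\chi,\mathcal C)\in\mathcal F$. The unknowns are the coefficients of a cocycle $c\in\mathcal C$ in the computed spanning set, and real numbers $p_{v,i}$ for $v\in V$ and $1\le i\le k$.

For an edge $e:u\to v$ and an index $i$, write $\tau_ig_e=h_{i,e}\tau_j$ and put
$$\sigma_{e,i}=\chi(h_{i,e})\,p_{v,j}+c(h_{i,e})-p_{u,i}.$$
This is a linear form in the unknowns. For each edge $f$, consider the system
$$\sigma_{e,i}\ge0\ \text{ for all }e,i,\qquad\sum_i\sigma_{f,i}\ge1.\tag{4}$$
There are polynomially many such systems. Each has polynomial size over a real number field of polynomial degree, so we can test all of them by (A4).

If some system is feasible, report that its edge $f$ is not null. Otherwise report that all edges are null.

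**Interpretation.** Form the covering graph with vertex set $V\times G$. It has an edge $(u,g)\to(v,gg_e)$ for each edge $e:u\to v$ and each $g\in G$.

For fixed $c$, choices of the numbers $p_{v,i}$ correspond bijectively, through $p_{v,i}=F(v,\tau_i)$, to functions $F:V\times G\to\mathbb R$ satisfying
$$F(v,hg)=h\cdot F(v,g)\qquad\text{for all }h\in H.\tag{5}$$
For such a function, an edge $e:u\to v$ and $h\in H$, we have
$$F(v,h\tau_ig_e)-F(u,h\tau_i)=\chi(h)\,\sigma_{e,i}.\tag{6}$$
So all $\sigma_{e,i}$ are nonnegative exactly when $F$ never decreases along an edge of the covering graph.

**If (4) is feasible, then $f$ is not null.** Choose $i$ with $\sigma_{f,i}>0$, and let $u$ be the origin of $f$. Suppose $f$ lies on a closed walk with product $1$. Rotate the walk so that it starts with $f$; its product is still $1$. Its lift starting at $(u,\tau_i)$ is then a closed walk in the covering graph. By (6), $F$ never decreases along this walk and strictly increases at the first step. This is impossible.

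**If some edge is not null, then some system (4) is feasible.** In this case $M\ne G$. Take $(H,\chi,\mathcal C)$, $c$ and $\xi$ from Proposition 10, and let $\eta$ be a lower bound for $(M\cap H)\cdot\xi$. Define
$$F(v,g)=\inf\{\,h\cdot\xi:\ h\in H,\ (o,h)\text{ is reachable from }(v,g)\,\}.$$

We check that this is a real number. The monoid $M$ maps onto every finite quotient of $G$, so it meets every left coset and every right coset of $H$.

- *The set is nonempty.* From $(v,g)$ we can reach some $(o,g')$, and $g'M$ meets $H$.
- *The set is bounded below.* Choose $h_0\in H$ with $h_0g\in M$. By the normalization, $(v,h_0g)$ is reachable from $(o,1)$. If $(o,h)$ is reachable from $(v,g)$, then $(o,h_0h)$ is reachable from $(v,h_0g)$. So $h_0h\in M\cap H$, and $h\cdot\xi\ge h_0^{-1}\cdot\eta$.

Left multiplication by $H$ preserves the covering graph, and $H$ acts on $\mathbb R$ by increasing affine maps. So $F$ satisfies (5). Following an edge can only shrink the reachable set, so $F$ never decreases along an edge. Thus all $\sigma_{e,i}$ are nonnegative.

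Suppose they are all zero. By (6), $F(o,gm)=F(o,g)$ for all $g\in G$ and $m\in M$. Since $M$ generates $G$, the function $F(o,\cdot)$ is constant. This contradicts (5), because some element of $H$ acts as a nontrivial translation.

So some $\sigma_{f,i}$ is positive. Multiplying $c$ and all $p_{v,i}$ by a large positive number gives a solution of (4). ∎

**Proof of Theorem 1.** Replace each element of $K$ by the matrix of multiplication by it in the power basis. This embeds $\mathrm{GL}(n,K)$ in $\mathrm{GL}(n[K:\mathbb Q],\mathbb Q)$ in polynomial time. So we may assume $K=\mathbb Q$.

Repeat the following round until a round deletes nothing.

1. Delete all edges that join different strongly connected components.
2. Apply Proposition 11 to each component that has an edge. Delete each edge reported not to be null.

Only non-null edges are deleted. Such a deletion destroys no closed walk with product $1$, so the set of null edges never changes. When the process stops, all remaining edges are null by Proposition 11.

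The number of rounds is at most the number of edges plus one. Each round starts from the original labels of the remaining edges, so sizes do not grow from round to round. The total time is polynomial. ∎

**Proof of Corollary 3.** If $\mathbf G^\circ$ is solvable, then every subgroup of $\mathbf G$ is virtually solvable, and Corollary 2 applies.

Otherwise $\mathbf G^\circ$ has a nontrivial connected semisimple subgroup. A root of this subgroup gives an algebraic homomorphism $\pi:\mathrm{SL}_2\to\mathbf G$ with kernel contained in $\{\pm1\}$. The entries of $\pi$ are fixed polynomials over a fixed number field, so $\pi$ can be evaluated in polynomial time.

Let $\Sigma$ be a finitely generated subsemigroup of $\mathrm{SL}(2,\mathbb Z)$. Then $1\in\pi(\Sigma)$ exactly when $\Sigma$ meets $\ker\pi$. Since $(-1)^2=1$, this holds exactly when $1\in\Sigma$. The latter problem is NP-hard [BHP]. ∎
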